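\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assC}{Assumption (C)}
\newtheorem*{assR}{Assumption (R)}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dif}{\,\mathrm d}
\allowdisplaybreaks

\begin{document}

\title[Nonlinear kinetic Fokker--Planck equations in $L^1$]
{Well-posedness and loss of mass for nonlinear kinetic Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\partial_tf+v\cdot\nabla_xf=\Delta_v\Phi(f)$ on $\R^{2d}$ for an arbitrary continuous, strictly increasing $\Phi$ and arbitrary nonnegative integrable data. Renormalized solutions exist, are unique and contract in $L^1$, whether or not they conserve mass. Only for $d=2$ does uniqueness need a condition on $\Phi$ near zero, and every power $\Phi(s)=s^m$, $m>0$, satisfies it. For a class of sublinear nonlinearities, mass is conserved exactly when $\int_0^1(s\Phi(s))^{-d/(2d-1)}\dif s=\infty$; otherwise the mass of every solution tends to zero. For fast diffusion we obtain the endpoint anisotropic Besov estimate, of order two. Finally, uniqueness fails among nonnegative mass-preserving distributional solutions when $m<7/16$ or $m>16/7$.
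\end{abstract}

\keywords{kinetic fast diffusion; renormalized solutions; mass conservation; extinction; anisotropic Besov regularity; convex integration}
\maketitle

\section{Introduction}

The filtration equation $\partial_tu=\Delta\Phi(u)$ on $\R^N$ generates a contraction semigroup in $L^1$ for every continuous increasing $\Phi$. Conservation of mass is a separate matter: for $\Phi(u)=u^m$ it holds exactly when $m\ge1-2/N$; see \cite{BC81,HP85,V07}. Bounded integrable solutions are unique even in the sense of distributions \cite{BrC79}.

This paper concerns the kinetic version, in which diffusion acts on the velocity alone:
\begin{equation}\label{eq}
\T f:=\partial_tf+v\cdot\nabla_xf=\Delta_v\Phi(f),\qquad f(0)=f_0,\qquad z=(x,v)\in\R^{2d}.
\end{equation}
Hao, Wu and Zhang \cite{HWZ} constructed solutions for $f_0\in L^1\cap L^2$ under structural conditions on $\Phi'$ and $\Phi''$. They proved uniqueness among mass-preserving solutions when $\Phi(s)\lesssim s^{1-1/d}$ near zero. The earlier and concurrent results \cite{BCD,BDM} on the whole space also stop at the exponent $1-1/d$.

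We show that this exponent is the exact threshold for conservation of mass, and that it is no obstacle to uniqueness. We also remove the structural conditions and the $L^2$ hypothesis, and show that some admissibility condition on solutions is indispensable.

\subsection{Assumptions and main results}
Throughout, $\Phi:\R_+\to\R_+$ is continuous and strictly increasing, with $\Phi(0)=0$ and $\R_+=[0,\infty)$. We write $Q_T=(0,T)\times\R^{2d}$, $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^{2d})$, and $\|\mu\|$ for the mass of a measure. Set
\[
I(\Psi):=\int_0^1\bigl(s\Psi(s)\bigr)^{-\frac d{2d-1}}\dif s.
\]
Some statements use one of the following two conditions, which involve only small densities.

\begin{assC}
There is a nondecreasing $\Psi:(0,\infty)\to(0,\infty)$ such that $\Psi(s)/s$ is nonincreasing, $\Phi\le\Psi$ near zero, and $I(\Psi)=\infty$.
\end{assC}

\begin{assR}
There are $s_0>0$ and $m_0\in(0,1]$ such that, on $(0,s_0]$, $\Phi(s)/s^{m_0}$ is nondecreasing and $\Phi(s)/s$ is nonincreasing.
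\end{assR}

Assumption (C) holds whenever $\Phi(s)\lesssim s^{1-1/d}$ near zero, and hence always if $d=1$. The power $s^m$ satisfies (C) for $m\ge1-1/d$ and (R) for $m\le1$. If (R) holds and $I(\Phi)=\infty$, then (C) holds with $\Psi(s)=\Phi(s\wedge s_0)$.

A \emph{weak solution} is a function $f\ge0$ with $f,\Phi(f)\in L^1_\loc(\R_+\times\R^{2d})$ and
\[
\iint\bigl(f\,\T\varphi+\Phi(f)\Delta_v\varphi\bigr)+\int f_0\varphi(0)=0,\qquad\varphi\in C_c^\infty(\R_+\times\R^{2d}).
\]
Let $\mathscr S$ be the set of nondecreasing $S\in C^1(\R)$ with $|S|\le1$, and put
\[
\eta_S(r):=\int_0^rS(\Phi(s))\dif s,\qquad q_S(\xi):=\int_0^\xi S(s)\dif s.
\]

\begin{definition}[Entropy solution]
Let $\mu\ge0$ be a finite measure on $Q_T$. A function $0\le u\in L^\infty(Q_T)$ is an entropy solution with datum $u_0$ and \emph{defect} $\mu$ if $\operatorname{ess\,lim}_{t\downarrow0}u(t)=u_0$ in $L^1_\loc$, the function $w=\Phi(u)$ satisfies $\nabla_vw\in L^2_\loc(Q_T)$, and
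\begin{equation}\label{ent}
\T\eta_S(u)-\Delta_vq_S(w)+S'(w)|\nabla_vw|^2\le\mu\quad\text{in }\mathcal D'(Q_T),\qquad S\in\mathscr S.
\end{equation}
\end{definition}

\begin{definition}[Renormalized solution]
A function $0\le f\in L^\infty_\loc(\R_+;L^1)$ is a renormalized solution of \eqref{eq} if for every $T$ there are $k_j\to\infty$ such that $f\wedge k_j$ is an entropy solution on $Q_T$ with datum $f_0\wedge k_j$ and defect $\mu_j$, where $\|\mu_j\|\to0$.
\end{definition}

Taking $S=\pm1$ shows that a renormalized solution with $\Phi(f)\in L^1_\loc(\R_+\times\R^{2d})$ is a weak solution. The class contains all renormalized kinetic solutions of \cite{HWZ} that lie in $L^\infty_\loc(\R_+;L^1)$, mass preserving or not (Proposition~\ref{p:class}).

\begin{theorem}[Existence and uniqueness]\label{t:wp}
Let $0\le f_0\in L^1$.
\begin{enumerate}
\item[(i)] There is a renormalized solution $f\in C(\R_+;L^1_\loc)$ with
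\begin{equation}\label{lev}
\|(f(t)-k)_+\|_1\le\|(f_0-k)_+\|_1,\qquad t,k\ge0.
\end{equation}
\item[(ii)] Suppose that $d\ne2$, or that one of \textup{(C)} and \textup{(R)} holds. Then $f$ is the only renormalized solution, $f\in C(\R_+;L^1)$, and any two solutions satisfy
\begin{equation}\label{con}
\|(f(t)-\tilde f(t))_+\|_1\le\|(f_0-\tilde f_0)_+\|_1,\qquad t\ge0.
\end{equation}
\end{enumerate}
In particular, \eqref{eq} is well posed in $L^1$ for $\Phi(s)=s^m$, for all $m>0$ and $d\ge1$.
\end{theorem}

By \eqref{lev}, $\|f(t)\|_q\le\|f_0\|_q$ for $1\le q\le\infty$. Hence $f$ is a weak solution if $f_0$ is bounded, or if $f_0\in L^q$ and $\Phi(s)\lesssim1+s^q$.

\begin{theorem}[Conservation and loss of mass]\label{t:mass}
Let $f$ be the renormalized solution with datum $0\le f_0\in L^1$.
\begin{enumerate}
\item[(i)] Under \textup{(C)}, $\|f(t)\|_1=\|f_0\|_1$ for all $t$.
\item[(ii)] Under \textup{(R)} with $I(\Phi)<\infty$, $\|f(t)\|_1\to0$ as $t\to\infty$.
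\item[(iii)] If $\Phi(s)=s^m$ with $m<1-1/d$ and $f_0\lesssim(1+|z|^2)^{-1/(1-m)}$, then $f$ vanishes identically after a finite time.
\end{enumerate}
\end{theorem}

Under (R), therefore, a nonzero solution conserves mass if and only if $I(\Phi)=\infty$. For powers this means $m\ge1-1/d$. If $d\ge2$ and $\Phi(s)=s^{1-1/d}(\log\frac1s)^b$ near zero, it means $b\le2-1/d$.

Let $\mathcal R_j$, $j\ge0$, be the anisotropic Littlewood--Paley blocks of \cite[Section 2]{HWZ}, which localize to frequencies $|\xi_x|^{1/3}+|\xi_v|\simeq2^j$.

\begin{theorem}[Endpoint regularity]\label{t:reg}
Let $\Phi(s)=s^m$ with $0<m\le1$, and let $0\le f_0\in L^1\cap L^{2-m}$. The renormalized solution satisfies
\begin{equation}\label{besov}
\sup_{j\ge0}\,2^{2j}\int_0^\infty\|\mathcal R_jf(t)\|_1\dif t\le C_{d,m}\bigl(\|f_0\|_1+\|f_0\|_{2-m}^{2-m}\bigr).
\end{equation}
This inequality is false with $2^{\alpha j}$, $\alpha>2$, in place of $2^{2j}$, even on a bounded time interval.
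\end{theorem}

Bernstein's inequality and summation in $j$ give $L^1(0,T;\mathbf B^\alpha_{p;\mathbf a})$ bounds for all $\alpha<2-4d(1-1/p)$. For these powers, this recovers the regularity in \cite[Theorem 1.5]{HWZ}.

One might hope to extend Theorem~\ref{t:wp}(ii) to all weak solutions. This is impossible.

\begin{theorem}[Non-uniqueness of weak solutions]\label{t:non}
Let $d\ge1$ and $\Phi(s)=s^m$ with $0<m<7/16$ or $m>16/7$. Every nonzero $0\le f_0\in L^1\cap L^\infty$ is the datum of infinitely many weak solutions with
\[
f,\ f^m\in L^\infty(\R_+;L^1),\qquad\|f(t)\|_1=\|f_0\|_1\quad\text{for a.e. }t.
\]
For $m>16/7$ they belong to $C_w(\R_+;L^2)$, as required in \cite[Definition 1.2]{HWZ}.
\end{theorem}

\subsection{Proof strategy}
Doubling of variables gives a local Kato inequality for every $\Phi$. The difficulty lies at infinity, where $\Phi(f)$ need not be integrable and where mass can really escape. For $d\ge3$ we use a test function that is superharmonic in $v$. Under (C) we use boxes whose aspect ratio is adapted to $\Psi$.

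Neither device covers $d=2$ and $m<1/2$. There we compare with solutions that are Lipschitz in time. They satisfy the level-set bound
\[
|\{g(t)>k\}|\lesssim(k\Phi(k))^{-d/(2d-1)}.
\]
Together with a dispersive multiplier, this bound controls the flux through suitable boxes, and a logarithmic cutoff then makes the error vanish. The same bound produces the integral $I(\Phi)$ and the loss of mass.

Theorem~\ref{t:non} rests on an effect of transport. Compactly supported solutions of $\partial_tG=\Delta_vH$ satisfy $\int GH=0$. Those of $\T G=\Delta_vH$ can be positively correlated, because shear unwinds oscillations in velocity (the Orr mechanism). This correlation drives a convex integration scheme.

\subsection{Related results}
The closest work is \cite{HWZ}. We use its solutions for nondegenerate $\Phi$ as approximations. Theorem~\ref{t:reg} is a short consequence of its kernel estimate and Duhamel formula, once time integration is performed before the supremum in $j$.

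Brigati, Carlier and Dolbeault \cite{BCD} found self-similar solutions for $|m-1|<1/d$ and proved well-posedness for data trapped between two such profiles. We borrow their compactness argument by translations and their observation that quadratic pressures are preserved. For the equation with friction on $\R^{2d}$, Bouin, Dolbeault and Mellet \cite{BDM} treat $m>1-1/d$ and bounded data with moments. See \cite{BCDQ,CKS} for gradient flows and hypocoercivity.

Several tools are classical. The doubling argument is that of Kru\v zkov and Carrillo \cite{C99}, and truncations with defect measures follow Bendahmane and Karlsen \cite{BK04}. For uniqueness on the whole space with non-Lipschitz nonlinearities and for maximal solutions, compare \cite{ABK00,AM10}. An integral condition for the homogeneous equation, analogous to $I(\Phi)=\infty$, appears in \cite{BC81}. Gaining integrability from the constant-coefficient kernel goes back to Pascucci and Polidoro \cite{PP04}; see \cite{DNZ} for related nonlinear inequalities. The multiplier in Section~\ref{s:uni} is of Lions--Perthame type \cite{LP92}. Section~\ref{s:non} is modelled on convex integration with unbounded laminates \cite{MS03,AFS08}. L\"u \cite{Lu} has applied convex integration to other nonlinear Fokker--Planck equations.

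\subsection{Contributions and remaining questions}
To our knowledge, the following are new: the $L^1$ theory for general $\Phi$, uniqueness below the exponent $1-1/d$, the criterion for loss of mass, the endpoint estimate, and non-uniqueness of weak solutions.

Three questions are not settled here. For $d=2$, uniqueness is open when $\Phi$ satisfies neither (C) nor (R). The exact mass criterion is proved only under (R). Finally, Theorem~\ref{t:non} says nothing about $7/16\le m\le16/7$, or about uniqueness of bounded weak solutions.

\subsection*{Structure}
Sections~\ref{s:ent} and~\ref{s:cut} develop the comparison principle, and Section~\ref{s:ex} constructs solutions. Section~\ref{s:lev} proves the level-set bound, from which Section~\ref{s:uni} derives uniqueness and Theorem~\ref{t:mass}. Sections~\ref{s:reg} and~\ref{s:non} prove the last two theorems. The appendix relates our solutions to those of \cite{HWZ}.

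\section{Entropy solutions and Kato's inequality}\label{s:ent}

Fix $\gamma\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $B_1$ and to $0$ outside $B_2$. Set $\gamma_R=\gamma(\cdot/R)$ and $\chi_R(z)=\gamma_{R^2}(x)\gamma_R(v)$. For $R\ge1$,
\begin{equation}\label{chi}
|v\cdot\nabla_x\chi_R|+|\nabla_v\chi_R|+|\Delta_v\chi_R|\le C/R.
\end{equation}

\begin{lemma}\label{l:kato}
Let $u,\tilde u$ be entropy solutions with defects $\mu,\tilde\mu$, and let $w=\Phi(u)$, $\tilde w=\Phi(\tilde u)$. Then
\begin{equation}\label{kato}
\T(u-\tilde u)_+\le\Delta_v(w-\tilde w)_++\mu+\tilde\mu\quad\text{in }\mathcal D'(Q_T).
\end{equation}
For $\tilde u$, inequality \eqref{ent} is needed only for $S\le0$.
\end{lemma}

\begin{proof}
Regard $u$ as a function of $(t,x,v)$ and $\tilde u$ as a function of $(t',x',v')$. Let $\vartheta_\delta\in\mathscr S$ vanish on $(-\infty,0]$ and equal $1$ on $[\delta,\infty)$. Put
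\[
A_\delta=\int_{\tilde u}^u\vartheta_\delta(\Phi(s)-\tilde w)\dif s,\qquad
B_\delta=\int_{\tilde u}^u\vartheta_\delta(w-\Phi(s))\dif s,\qquad
G_\delta=\int_0^{w-\tilde w}\vartheta_\delta.
\]
Apply \eqref{ent} to $u$ with $S=\vartheta_\delta(\cdot-\tilde w)$ and to $\tilde u$ with $S=-\vartheta_\delta(w-\cdot)$. Since $\nabla_v\cdot\nabla_{v'}G_\delta=-\vartheta_\delta'(w-\tilde w)\nabla_vw\cdot\nabla_{v'}\tilde w$, the sum of the two inequalities is
\[
\T A_\delta+\T'B_\delta-(\nabla_v+\nabla_{v'})^2G_\delta+\vartheta_\delta'(w-\tilde w)|\nabla_vw-\nabla_{v'}\tilde w|^2\le\mu+\tilde\mu.
\]
Drop the last term on the left and let $\delta\to0$. As $\Phi$ is strictly increasing, $A_\delta,B_\delta\to(u-\tilde u)_+$ and $G_\delta\to(w-\tilde w)_+$ boundedly.

Now test with $\psi(t,x,v)K_\eps$, where $0\le\psi\in C_c^\infty(Q_T)$ and $K_\eps$ is a product of mollifiers in $t-t'$, $x-x'$, $v-v'$, at scales $\eps,\eps,\eps^2$. We have $(\nabla_v+\nabla_{v'})K_\eps=0$, while $(\T+\T')K_\eps=(v-v')\cdot\nabla_xK_\eps$ is $O(\eps)$ in $L^1$ of the primed variables. Letting $\eps\to0$ gives \eqref{kato}.
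\end{proof}

\begin{lemma}\label{l:stab}
Let $\Phi_n\to\Phi$ locally uniformly. Let $u_n$ be uniformly bounded entropy solutions for $\Phi_n$, with defects of mass at most $\delta$, and suppose that $u_n\to u$ in $L^1_\loc(Q_T)$. Then $\nabla_v\Phi(u)\in L^2_\loc$ and \eqref{ent} holds for $u$, with some $\|\mu\|\le\delta$.
\end{lemma}

\begin{proof}
Choosing $S$ with $S'>0$ bounds the gradients $\nabla_vw_n$ of $w_n=\Phi_n(u_n)$ in $L^2_\loc$. Hence $S'(w_n)^{1/2}\nabla_vw_n\rightharpoonup S'(w)^{1/2}\nabla_vw$ in $L^2_\loc$ for every $S\in\mathscr S$. Take a vague limit of the defects and use weak lower semicontinuity.
\end{proof}

\begin{lemma}\label{l:trunc}
Let $f\in C(\R_+;L^1_\loc)\cap L^\infty(\R_+;L^1\cap L^\infty)$ be an entropy solution without defect on every $Q_T$. Let $k>0$ and $0\le s<t$.
\begin{enumerate}
\item[(i)] $\pi_k:=\Delta_v(\Phi(f)-\Phi(k))_+-\T(f-k)_+$ is a nonnegative measure, and
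\[
\pi_k((s,t)\times\R^{2d})=\|(f(s)-k)_+\|_1-\|(f(t)-k)_+\|_1.
\]
\item[(ii)] $f\wedge k$ is an entropy solution with defect $\pi_k$.
\item[(iii)] The function $y=(\Phi(f\wedge2k)-\Phi(k))_+$ satisfies
\[
\int_s^t\|\nabla_vy\|_2^2\le\Phi(2k)\min\bigl\{\|f(t)-f(s)\|_1,\|f(s)\|_1\bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Approximating $S'$ from below extends \eqref{ent} to Lipschitz, piecewise $C^1$ functions $S$, with $S'=0$ at the corners. Let $\xi=\Phi(k)$ and $w=\Phi(f)$. Letting $S\to\1_{(\xi,\infty)}$ shows that $\pi_k\ge0$. Its mass is found by testing with $\chi_R$ and using \eqref{chi}, since $(w-\xi)_+\le Cf$.

For (ii), apply \eqref{ent} with $\hat S=S(\cdot\wedge\xi)$. We have
\[
\eta_{\hat S}(f)=\eta_S(f\wedge k)+S(\xi)(f-k)_+,\qquad q_{\hat S}(w)=q_S(w\wedge\xi)+S(\xi)(w-\xi)_+.
\]
Thus the left side of \eqref{ent} for $f\wedge k$ is at most $S(\xi)\pi_k\le\pi_k$.

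For (iii), let $S$ rise linearly from $0$ at $\Phi(k)$ to $1$ at $\Phi(2k)$, and test with $\chi_R$. The function $\eta_S$ is nonnegative and $1$-Lipschitz, which gives both bounds.
\end{proof}

\section{Cutoffs at infinity}\label{s:cut}

We call a pair $(U,W)$ of nonnegative functions on $Q_T$ \emph{negligible at infinity} if there are $\phi_n\in C_c^\infty(\R^{2d};[0,1])$ such that $\phi_n\to1$ pointwise and
\begin{equation}\label{negl}
\mathcal E(\phi_n):=\int_{Q_T}U\,(v\cdot\nabla_x\phi_n)_++W\,(\Delta_v\phi_n)_+\longrightarrow0.
\end{equation}
The property passes to smaller pairs. Testing \eqref{kato} with $\phi_n$ and applying Fatou's lemma gives the following.

\begin{lemma}\label{l:comp}
In the setting of Lemma~\ref{l:kato}, suppose that $((u-\tilde u)_+,(w-\tilde w)_+)$ is negligible at infinity, which is the case if $(u,\Phi(u))$ is. Then, for a.e.\ $t<T$,
\[
\|(u(t)-\tilde u(t))_+\|_1\le\|(u_0-\tilde u_0)_+\|_1+\|\mu\|+\|\tilde\mu\|.
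\]
If $u,\tilde u\in C([0,T];L^1_\loc)$, this holds for all $t\le T$.
\end{lemma}

\begin{lemma}\label{l:cut}
Let $0\le U\in L^1(Q_T)\cap L^\infty(Q_T)$.
\begin{enumerate}
\item[(a)] If $0\le W\in L^1(Q_T)$, then $(U,W)$ is negligible at infinity.
\item[(b)] If $d\ge3$, then $(U,\Phi(U))$ is negligible at infinity.
\item[(c)] Under \textup{(C)}, $(U,\Phi(U))$ is negligible at infinity, even with absolute values in place of the positive parts in \eqref{negl}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{chi}.

(b) The function $h_R(v)=(1+|v|^2/R^2)^{1-d/2}$ is superharmonic and satisfies $|v|h_R\le R$. For $\rho\ge R$ we thus have $\Delta_v(\gamma_\rho h_R)\le C_R\,\rho^{-d}\1_{B_{2\rho}}$. Moreover $\Phi(U)\le\eps+C_\eps U$ for every $\eps>0$. Hence $\phi=\gamma_X(x)\gamma_\rho(v)h_R(v)$ satisfies
\[
\mathcal E(\phi)\le\frac{CR}X\int_{Q_T}U+C_R\Bigl(\eps TX^d+C_\eps\rho^{-d}\int_{Q_T}U\Bigr).
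\]
Given $R=n$, choose $X\ge n$ large, then $\eps$ small, then $\rho$ large, so that $\mathcal E(\phi)\le1/n$.

(c) On the range of $U$ we have $\Phi\le C\Psi$. Consequently, for every $k>0$,
\begin{equation}\label{lin}
\Phi(U)\le C\bigl(\Psi(k)+\Psi(k)U/k\bigr).
\end{equation}
Fix $\lambda>0$ and define
\[
k_j=4^{-(2d-1)j},\qquad\tau_j=\lambda\Bigl(\frac{k_j^{d-1}}{\Psi(k_j)^d}\Bigr)^{\frac1{2d-1}},\qquad R_j^2=\frac{\tau_j\Psi(k_j)}{k_j},\qquad X_j=R_j\tau_j.
\]
The condition $I(\Psi)=\infty$ gives $\sum_j\tau_j=\infty$. Since
\[
R_j^2=\lambda\bigl(\Psi(k_j)/k_j\bigr)^{\frac{d-1}{2d-1}}k_j^{-\frac1{2d-1}},
\]
we have $R_{j+1}\ge2R_j$. In particular $(X_j)$ is unbounded.

Let $j_1=0$, and let $j_{n+1}$ be the first $j>j_n$ with $X_j\ge2X_{j_n}$. Then
\[
\sum_{j_n\le j<j_{n+1}}\tau_j\le2X_{j_n}\sum_{j\ge j_n}R_j^{-1}\le4\tau_{j_n},
\]
so $\sum_n\tau_{j_n}=\infty$. The shells $\Sigma_j=(B_{2X_j}\times B_{2R_j})\setminus(B_{X_j}\times B_{R_j})$ with $j=j_n$ are disjoint. Therefore $\liminf_n\tau_{j_n}^{-1}\int_0^T\!\int_{\Sigma_{j_n}}U=0$.

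For $\phi=\gamma_{X_j}(x)\gamma_{R_j}(v)$, inequality \eqref{lin} and the identity $\Psi(k_j)R_j^{d-2}X_j^d=\lambda^{2d-1}$ give
\[
\int_{Q_T}U|v\cdot\nabla_x\phi|+\Phi(U)|\Delta_v\phi|\le CT\lambda^{2d-1}+\frac C{\tau_j}\int_0^T\!\!\int_{\Sigma_j}U.
\]
Choose $\lambda$ small and then a suitable large $j=j_n$.
\end{proof}

\section{Construction for general nonlinearities}\label{s:ex}

We start from \cite[Theorem 4.1 and Proposition 3.1(i)]{HWZ}. Suppose that $a=\Phi'$ is $C^1$, that $a$, $1/a$ and $a'$ are bounded, and that $0\le f_0\in L^1\cap L^2$. Then there is a weak solution $f\in C_w(\R_+;L^2)$ with $\|f(t)\|_1=\|f_0\|_1$ and
\begin{equation}\label{diss}
q(q-1)\int_0^\infty\!\!\int a(f)f^{q-2}|\nabla_vf|^2\le\|f_0\|_q^q,\qquad1<q\le2.
\end{equation}
For $\beta\in C^2$ with bounded $\beta''$, $\varphi\in C_c^\infty(\R^{2d})$ and $t\ge0$, it satisfies
\begin{equation}\label{chain}
\int\bigl(\beta(f(t))-\beta(f_0)\bigr)\varphi=\int_0^t\!\!\int\beta(f)\,v\cdot\nabla_x\varphi-a(f)\nabla_v\beta(f)\cdot\nabla_v\varphi-\beta''(f)a(f)|\nabla_vf|^2\varphi.
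\end{equation}
(The identity is stated there for $\beta\ge0$, and it is linear in $\beta$.)

\begin{proof}[Proof of Theorem~\ref{t:wp}(i)]
\textbf{Step 1. Nondegenerate $\Phi$.} Let $f$ be as above, with $f_0$ bounded. In \eqref{chain} take $\varphi=\chi_R$ and a convex Lipschitz $\beta$ that vanishes exactly on $(-\infty,\|f_0\|_\infty]$. Letting $R\to\infty$ gives $f\le\|f_0\|_\infty$. The choice $\beta(s)=s^2$ upgrades weak continuity to $f\in C(\R_+;L^2_\loc)$. The choice $\beta=\eta_S$ shows that $f$ is an entropy solution without defect. Since $\Phi(f)\le Cf$, Lemmas~\ref{l:comp} and~\ref{l:cut}(a) give \eqref{con}.

The function $f(t,x+\bar x+t\bar v,v+\bar v)$ is again an entropy solution. Hence
\begin{equation}\label{transl}
\|f(t,\cdot+(\bar x,\bar v))-f(t)\|_1\le\|f_0(\cdot+(\bar x-t\bar v,\bar v))-f_0\|_1.
\end{equation}

\textbf{Step 2. General $\Phi$, bounded data.} Choose nondegenerate $\Phi_n\to\Phi$ locally uniformly, with solutions $f_n$. By \eqref{transl}, mollification in $z$ approximates $f_n(t)$ in $L^1$, uniformly in $n$ and $t\le T$. By the equation, the mollified functions are locally Lipschitz, uniformly in $n$. So $(f_n)$ is precompact in $C([0,T];L^1_\loc)$.

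Choose a subsequence that converges for all $T$ and for a countable $L^1$-dense set of bounded data. By \eqref{con}, it converges for all data $0\le f_0\in L^1\cap L^\infty$. By Lemma~\ref{l:stab}, the limits are bounded entropy solutions without defect. They satisfy \eqref{con} by Fatou's lemma, and \eqref{lev} by Lemma~\ref{l:trunc}(i).

\textbf{Step 3. Integrable data.} The solutions $f^j$ with data $f_0\wedge j$ form a Cauchy sequence in $L^\infty(\R_+;L^1)$. Their limit $f$ lies in $C(\R_+;L^1_\loc)$ and satisfies \eqref{lev}. By Lemma~\ref{l:trunc}, $f^j\wedge k$ has a defect of mass at most $\|(f_0-k)_+\|_1$. By Lemma~\ref{l:stab}, so does $f\wedge k$. This mass tends to zero as $k\to\infty$.
\end{proof}

\section{Level sets of solutions that are Lipschitz in time}\label{s:lev}

In this section we assume (R). Thus $\Phi$ is locally Lipschitz on $(0,s_0]$, and $m_0\Phi(s)\le s\Phi'(s)\le\Phi(s)$ a.e.\ there.

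Let $\mathscr D$ be the set of bounded $g_0\ge0$ such that
\[
w_0:=\Phi(g_0)=\sum_{i=1}^N\1_{C_i}(x)\omega_i(v),
\]
with disjoint cubes $C_i$ and $0\le\omega_i\in C_c^\infty(\R^d)$. This set is dense among nonnegative $L^1$ functions.

\begin{lemma}\label{l:max}
For $g_0\in\mathscr D$ there is an entropy solution $g\in L^\infty(\R_+;L^1\cap L^\infty)$ with datum $g_0$ and no defect, such that:
\begin{enumerate}
\item[(i)] $\|g(t)-g(s)\|_1\le J|t-s|$ for some $J<\infty$;
\item[(ii)] every entropy solution $u\in L^1(Q_T)$ with defect $\mu$ satisfies, for a.e.\ $t<T$,
\[
\|(u(t)-g(t))_+\|_1\le\|(u_0-g_0)_+\|_1+\|\mu\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\eps\in(0,s_0)$, put $\Phi^\eps(s)=\Phi(s+\eps)-\Phi(\eps)$ and $h_0^\eps=(\Phi^\eps)^{-1}(w_0)$. These data have a common compact support and converge uniformly to $g_0$. Let $h^\eps$ be the solution for $\Phi^\eps$ given by Step 2 above. Since $\Phi^\eps(s)=O(s)$ near zero, Lemmas~\ref{l:comp} and~\ref{l:cut}(a) apply to all bounded integrable entropy solutions for $\Phi^\eps$.

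For the time-independent function $h_0^\eps$, the left side of \eqref{ent} equals
\[
v\cdot\nabla_x\eta_S(h_0^\eps)-S(w_0)\Delta_vw_0.
\]
In view of the form of $w_0$, this is dominated by $\nu(\mathrm dz)\dif t$, with a finite measure $\nu$ independent of $S$ and $\eps$. So $h_0^\eps$ is an entropy solution with that defect, and $\|h^\eps(t)-h_0^\eps\|_1\le Jt$ with $J=2\|\nu\|$. Comparing $h^\eps$ with its time translates shows that it is $J$-Lipschitz in $L^1$.

The function $g^\eps=h^\eps+\eps$ is an entropy solution for $\Phi$. Its datum $\Phi^{-1}(w_0+\Phi(\eps))\ge g_0$ increases with $\eps$. For $\eps<\eps'$, the set $\{g^\eps>g^{\eps'}\}\subset\{h^\eps>\eps'-\eps\}$ has finite measure in $Q_T$. Lemmas~\ref{l:comp} and~\ref{l:cut}(a) therefore give $g^\eps\le g^{\eps'}$. In the same way $\{u>g^\eps\}\subset\{u>\eps\}$ has finite measure, so (ii) holds with $g^\eps$ in place of $g$.

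Set $g=\lim_{\eps\downarrow0}g^\eps$. The assertions follow from Fatou's lemma and Lemma~\ref{l:stab}.
\end{proof}

\begin{proposition}\label{p:lev}
Let $g$ be as in Lemma~\ref{l:max}. There is a constant $C$, depending on $g$, such that
\begin{equation}\label{V}
V(k):=\sup_{t\ge0}|\{g(t)>k\}|\le C\bigl(k\Phi(k)\bigr)^{-\frac d{2d-1}},\qquad0<k\le s_0.
\end{equation}
Moreover, $|\{g(t)>k\}|\to0$ as $t\to\infty$, for every $k>0$.
\end{proposition}

\begin{proof}
Fix $k\le s_0/2$ with $V(k)>0$. Put $a=\Phi(k)/k$, $u=(g-k)_+\wedge k$ and $y=\Phi(k+u)-\Phi(k)$. On $[k,2k]$ we have $\Phi'\ge m_0a/2$, so $a|\nabla_vu|\le C|\nabla_vy|$. By Lemma~\ref{l:trunc},
\[
\T u-a\Delta_vu=\operatorname{div}_vF+\pi_{2k}-\pi_k,\qquad F:=\nabla_vy-a\nabla_vu.
\]
The same lemma and the Lipschitz bound give
\begin{equation}\label{src}
\pi_{2k}((s,t)\times\R^{2d})\le J(t-s),\qquad\|F(t)\|_2^2\le C\Phi(k)\quad\text{for a.e. }t.
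\end{equation}

Let $P_t$ be the positive, mass-preserving semigroup generated by $a\Delta_v-v\cdot\nabla_x$. Its Gaussian kernel gives $\|P_t\|_{1\to\infty}\le C(at^2)^{-d}$. Its Fourier representation, together with $\int_0^t|\xi_v+s\xi_x|^2\dif s\ge\frac t4|\xi_v+t\xi_x|^2$, gives $\|P_t\operatorname{div}_v\|_{2\to2}\le C(at)^{-1/2}$.

Since $\|u(s)\|_1\le kV(k)$, we may choose
\[
\tau=C_1a^{-1/2}V(k)^{1/(2d)}
\]
with $C_1=C_1(d)$ so large that $\|P_\tau u(s)\|_\infty\le k/3$ for all $s$. For $t\ge\tau$, Duhamel's formula yields
\[
u(t)\le\frac k3+A+B,\qquad A=\int_{t-\tau}^tP_{t-s}\,\pi_{2k}(\mathrm ds),\qquad B=\int_{t-\tau}^tP_{t-s}\operatorname{div}_vF(s)\dif s.
\]
As $u=k$ on $\{g>2k\}$, we obtain
\begin{equation}\label{cheb}
|\{g(t)>2k\}|\le3k^{-1}\|A\|_1+9k^{-2}\|B\|_2^2.
\end{equation}
By \eqref{src}, $\|A\|_1\le J\tau$ and $\|B\|_2^2\le C\tau\Phi(k)/a=C\tau k$. For $t<\tau$ we start Duhamel's formula at time zero. The term $P_tu(0)$ then adds at most $3|\operatorname{supp}g_0|$ to \eqref{cheb}. In all cases,
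\[
V(2k)\le C+C(k\Phi(k))^{-1/2}V(k)^{1/(2d)}.
\]

Let $Y(k)=\max\{1,V(k)(k\Phi(k))^{d/(2d-1)}\}$. Using $\Phi(2k)\le2\Phi(k)$, we get $Y(2k)\le CY(k)^{1/2}$ with $C\ge1$. Hence $Y(k)\le C^2Y(2^{-n}k)^{2^{-n}}$ for $k\le s_0$. Since $Y(k)\le C/k$ by Chebyshev's inequality, letting $n\to\infty$ proves \eqref{V}.

Finally, $\|\pi_{2k}\|$ and $\int_0^\infty\|F\|_2^2$ are finite by Lemma~\ref{l:trunc}. Keep $k$ and $\tau$ fixed and let $t\to\infty$. Then $\|A\|_1\to0$. Also $\|B\|_2\to0$, by H\"older's inequality and the boundedness of $\|F(s)\|_2$. So \eqref{cheb} proves the last assertion for small levels, and hence for all levels.
\end{proof}

\section{Uniqueness and mass: Proof of Theorems~\ref{t:wp}(ii) and~\ref{t:mass}}\label{s:uni}

\subsection{Dimension two}

\begin{proposition}\label{p:two}
Let $d=2$, assume \textup{(R)}, and let $g$ be as in Lemma~\ref{l:max}. Then $(g,\Phi(g))$ is negligible at infinity on every $Q_T$.
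\end{proposition}

\begin{proof}
All integrals are over subsets of $Q_T$. For $i\ge0$ put
\[
k_i=2^{-i}s_0,\qquad X_i=\Phi(k_i)^{-1/2},\qquad R_i=\Phi(k_i)^{1/6}k_i^{-1/3}.
\]
Then $\Phi(k_i)X_i^2=k_iX_iR_i^3=1$, and \eqref{V} reads $V(k_i)\le CX_i^2R_i^2$. By (R),
\[
X_{i+1}/X_i\ge2^{m_0/2},\qquad2^{1/6}\le R_{i+1}/R_i\le2^{1/3}.
\]
Let $E_0=\{g>k_0\}$ and $E_i=\{k_i<g\le k_{i-1}\}$ for $i\ge1$. It follows that
\begin{equation}\label{Ei}
\int_{E_i}g\le C\frac{X_i}{R_i},\qquad\int(\Phi(g)-\Phi(k_i))_+\le C\sum_{l\le i}R_l^2\le CR_i^2.
\end{equation}

\textbf{Step 1. Flux at large velocities.} Let $X>0$, and let $r$ be so large that $g_0=0$ for $|v|\ge r/2$. Define
\[
\psi(x,v)=\bigl(1-\gamma_{r/2}(v)\bigr)\Bigl(1-\frac{x\cdot v}{|v|\sqrt{X^2+|x|^2}}\Bigr).
\]
Then $0\le\psi\le2$, $|\nabla_v\psi|\le C/r$, $|\Delta_v\psi|\le C/r^2$, and
\[
-v\cdot\nabla_x\psi\ge\bigl(1-\gamma_{r/2}(v)\bigr)\frac{X^2|v|}{(X^2+|x|^2)^{3/2}}.
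\]
Test the inequality $\pi_{k_{i+1}}\ge0$ with $\psi\chi_R$ and let $R\to\infty$. The initial term vanishes, and $g\le2(g-k_{i+1})_+$ on $E_i$. Thus \eqref{Ei} gives
\begin{equation}\label{mor}
\frac1X\int_{E_i\cap\{|x|\le2X,\ |v|\ge r\}}g|v|\le C\frac{R_i^2}{r^2}.
\end{equation}

\textbf{Step 2. The cutoff.} For large $n$ let $K_n=(0,T)\times B_{2X_n}\times B_{2R_n}$ and
\[
\phi_n=\gamma_{X_n}(x)\gamma_{R_n}(v)\frac{\log\bigl(9R_n^2/(1+|v|^2)\bigr)}{\log(9R_n^2)}.
\]
Then $0\le\phi_n\le1$ and $\phi_n\to1$. The last factor is superharmonic on $\R^2$, and $\log R_n\ge cn$. Hence
\[
(\Delta_v\phi_n)_+\le\frac C{nR_n^2}\1_{K_n},\qquad|v\cdot\nabla_x\phi_n|\le\frac C{nX_n}|v|\log\frac{3R_n}{|v|}\,\1_{K_n}.
\]
By \eqref{Ei},
\[
\int\Phi(g)(\Delta_v\phi_n)_+\le\frac C{nR_n^2}\bigl(\Phi(k_n)X_n^2R_n^2+R_n^2\bigr)\le\frac Cn.
\]
The set $\{g\le k_n\}$ contributes at most $Cn^{-1}k_nX_nR_n^3=C/n$ to $\int g|v\cdot\nabla_x\phi_n|$.

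\textbf{Step 3. The higher levels.} For $i\le n$ put
\[
r_i=R_i(X_n/X_i)^{1/3}=\bigl(X_n\Phi(k_i)/k_i\bigr)^{1/3}\ge cX_n^{1/3}.
\]
For large $n$, we may therefore use \eqref{mor} with $X=X_n$ and $r=r_i$. Since $r_i\ge R_i\ge2^{-(n-i)/3}R_n$, we have
\[
|v|\log(3R_n/|v|)\le C(1+n-i)\max\{|v|,r_i\}.
\]
By \eqref{Ei} and \eqref{mor},
\[
\frac1{X_n}\int_{E_i\cap K_n}g\max\{|v|,r_i\}\le C\Bigl(\frac{r_iX_i}{X_nR_i}+\frac{R_i^2}{r_i^2}\Bigr)\le C\Bigl(\frac{X_i}{X_n}\Bigr)^{2/3}\le C2^{-m_0(n-i)/3}.
\]
Summing over $i\le n$ gives $\mathcal E(\phi_n)\le C/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:wp}(ii)}
Let $f,\tilde f$ be renormalized solutions. If $d\ge3$ or (C) holds, which includes $d=1$, apply Lemmas~\ref{l:comp} and~\ref{l:cut} to their truncations. Letting $j\to\infty$ gives \eqref{con} for a.e.\ $t$.

Suppose that $d=2$ and (R) holds. Take $g_0\in\mathscr D$ and the corresponding $g$. Lemma~\ref{l:max}(ii), applied to the truncations of $f$, gives
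\[
\|(f(t)-g(t))_+\|_1\le\|(f_0-g_0)_+\|_1.
\]
Proposition~\ref{p:two} and Lemma~\ref{l:comp}, applied to $g$ and the truncations of $\tilde f$, give
\[
\|(g(t)-\tilde f(t))_+\|_1\le\|(g_0-\tilde f_0)_+\|_1.
\]
Add these inequalities and let $g_0\to f_0$ in $L^1$. This proves \eqref{con} for a.e.\ $t$.

In either case every solution agrees a.e.\ with the one from part (i). For that representative, \eqref{con} holds at all times by Fatou's lemma. Since $f(\cdot+h)$ is the solution with datum $f(h)$, we get $\|f(t+h)-f(t)\|_1\le\|f(h)-f_0\|_1$. The right side tends to zero with $h$, because $f(h)\to f_0$ in $L^1_\loc$ and $\|f(h)\|_1\le\|f_0\|_1$. \qed

\subsection{Proof of Theorem~\ref{t:mass}}
(i) Apply \eqref{ent} with $S=\pm1$ to $u=f\wedge k_j$, and test with the cutoffs of Lemma~\ref{l:cut}(c). This gives $|\|u(t)\|_1-\|u_0\|_1|\le\|\mu_j\|$. Let $j\to\infty$.

(ii) Let $g$ be as in Lemma~\ref{l:max}. If $I(\Phi)<\infty$, then $V$ is integrable on $(0,\|g\|_{L^\infty})$. Proposition~\ref{p:lev} and dominated convergence give
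\[
\|g(t)\|_1=\int_0^\infty|\{g(t)>k\}|\dif k\longrightarrow0.
\]
The general case follows from \eqref{con} and the density of $\mathscr D$.

(iii) Let $\delta=\min\{2d(1-m)-2,2\}\in(0,2]$. For $s=T-t>0$ put
\[
P=s^{-2-4/\delta}+\frac{2|v|^2}{\delta s}-\frac{2(4-\delta)\,x\cdot v}{\delta^2s^2}+\frac{4(4-\delta)|x|^2}{\delta^3s^3},\qquad F=\Bigl(\frac{1-m}mP\Bigr)^{-\frac1{1-m}}.
\]
The quadratic form in $P$ is positive definite. Comparing coefficients gives
\[
\T P+|\nabla_vP|^2=\Bigl(2+\frac4\delta\Bigr)\frac Ps\le(1-m)P\Delta_vP,
\]
and therefore
\[
\T F-\Delta_vF^m=\frac F{(1-m)P}\bigl((1-m)P\Delta_vP-\T P-|\nabla_vP|^2\bigr)\ge0.
\]
Thus $F$ satisfies \eqref{ent} for $S\le0$, with no defect, on $Q_{T'}$ for every $T'<T$. For $T$ large, $f_0\le F(0)$.

Take $g_0\in\mathscr D$. The pair $(g,g^m)$ is negligible at infinity by Lemma~\ref{l:cut}(b) or Proposition~\ref{p:two}. Hence $\|(g(t)-F(t))_+\|_1\le\|g_0-f_0\|_1$ for $t<T$. Letting $g_0\to f_0$ gives $f\le F$. Since $F(t)\to0$ uniformly as $t\uparrow T$, we obtain $f(T)=0$, and then $f(t)=0$ for $t\ge T$. \qed

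\section{Endpoint regularity: Proof of Theorem~\ref{t:reg}}\label{s:reg}

Let $f$ be the solution for a nondegenerate coefficient $a$, as at the beginning of Section~\ref{s:ex}. Put $\Gamma_tu(x,v)=u(x-tv,v)$, $\pi=a(f)|\nabla_vf|^2\delta_{\theta=f}$ and $b=a^{-1}\vee a^{-1/3}$. By \cite[Lemmas 4.2 and 2.2]{HWZ},
\[
f(t)=\int_0^\infty K_t^\theta*\Gamma_t\1_{\{f_0>\theta\}}\dif\theta-\int_0^t\!\!\int_0^\infty\partial_\theta K_{t-s}^\theta*\Gamma_{t-s}\pi(s,\cdot,\mathrm d\theta)\dif s,
\]
where the sheared Kolmogorov kernels $K_t^\theta$ with diffusivity $a(\theta)$ satisfy
\[
\|\mathcal R_j\partial_\theta^iK_t^\theta\|_1\le C_d|(\log a)'(\theta)|^i\min\bigl\{1,(4^{-j}b(\theta)/t)^2\bigr\},\qquad i=0,1.
\]
The minimum has time integral $2\cdot4^{-j}b(\theta)$. Consequently
\begin{equation}\label{gen}
4^j\int_0^\infty\|\mathcal R_jf(t)\|_1\dif t\le C\int\!\!\int_0^{f_0(z)}b(\theta)\dif\theta\dif z+C\int b\,|(\log a)'|\dif\pi.
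\end{equation}

Let $f_0$ be bounded. Choose nondegenerate coefficients with $a_n(\theta)=m(\theta+1/n)^{m-1}$ on $[0,\|f_0\|_\infty]$, such that $\Phi_n\to\Phi$ locally uniformly. On this interval, uniformly in $n$,
\[
b_n\le C(1+\theta^{1-m}),\qquad b_n|(\log a_n)'|\le C(1-m)\bigl(\theta^{-m}+\theta^{(1-m)/3-1}\bigr).
\]
If $m<1$, use \eqref{diss} with $q=2-m$ and $q=1+(1-m)/3$; if $m=1$, the last term of \eqref{gen} vanishes. In both cases the right side of \eqref{gen} is at most $C(\|f_0\|_1+\|f_0\|_{2-m}^{2-m})$.

By Step 2 of Section~\ref{s:ex} and uniqueness, a subsequence of the approximations converges to the renormalized solution. Fatou's lemma gives \eqref{besov} for bounded data, and \eqref{con} extends it to the stated class.

For optimality, fix a solution with bounded datum and $\mathcal R_0f_0\ne0$, and consider the solutions $f^n=f(4^nt,8^nx,2^nv)$. The right side of \eqref{besov} for $f^n$ equals $C2^{-4dn}$, whereas
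\[
\int_0^{4^{-n}}\|\mathcal R_nf^n(t)\|_1\dif t=2^{-(4d+2)n}\int_0^1\|\mathcal R_0f(t)\|_1\dif t.
\]
The last integral is positive, so no exponent larger than $2$ is possible. \qed

\section{Non-uniqueness: Proof of Theorem~\ref{t:non}}\label{s:non}

\subsection{Correlated perturbations}

\begin{lemma}\label{l:pat}
Let $0<\rho<\sqrt{7/16}$. There are $b>0$ and nonzero continuous functions $G,H$, compactly supported in $Q=\{|t|<b,\ |x-tv|_\infty<1,\ |v|_\infty<1\}$, such that
\[
\T G=\Delta_vH,\qquad\int G(t)\dif z=\int H(t)\dif z=0\ \text{ for all }t,\qquad\int_QGH\ge\rho\|G\|_{L^2(Q)}\|H\|_{L^2(Q)}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf g(t)=e^{-t^3}$ for $t\ge0$ and $\mathsf g(t)=(1-2t^3)e^{t^3}$ for $t\le0$. Then $\mathsf h=-\mathsf g'/t^2$ equals $3e^{-t^3}$ and $3(1+2t^3)e^{t^3}$ on the two half-lines, so it is continuous. Put $c=\int_0^\infty e^{-2t^3}\dif t$. Since $\int_0^\infty t^3e^{-2t^3}\dif t=c/6$ and $\int_0^\infty t^6e^{-2t^3}\dif t=c/9$, we find
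\[
\int\mathsf g^2=\frac{28c}9,\qquad\int\mathsf h^2=16c,\qquad\int\mathsf g\mathsf h=\frac{14c}3.
\]
The squared correlation of $\mathsf g$ and $\mathsf h$ is thus $7/16$. Cut $\mathsf g$ off smoothly at large $|t|$ and redefine $\mathsf h=-\mathsf g'/t^2$. We obtain continuous, compactly supported functions whose correlation exceeds $\rho$. Note that $\int t^2\mathsf h=0$.

Put $M_i=\int t^i\mathsf h$ for $i=0,1$. Choose $\mathsf k\in C_c(\R)$ with $\int\mathsf k=\int t\mathsf k=0$ and $\int t^2\mathsf k=1$. In the coordinates $(t,y,v)$ with $y=x-tv$, the equation becomes $\partial_tG=(\nabla_v-t\nabla_y)^2H$. Take $0\ne\Xi_0\in C_c^\infty((-1,1)^{2d})$, set $\Xi=\Xi_0(y,v)\cos(Ny_1)$, and define
\begin{align*}
H&=-N^{-2}\bigl[\mathsf h(t)\Delta_y\Xi+\mathsf k(t)(2M_1\nabla_y\cdot\nabla_v\Xi-M_0\Delta_v\Xi)\bigr],\\
G&=\int_{-\infty}^t(\nabla_v-s\nabla_y)^2H(s)\dif s.
\end{align*}
The moment conditions make the last integral vanish for large $t$, so $G$ has compact support. Both functions are sums of derivatives in $(y,v)$, and hence have mean zero at each time. As $N\to\infty$,
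\[
H=\mathsf h\,\Xi+O(N^{-1}),\qquad N^{-2}G=\mathsf g\,\Xi+O(N^{-1}),\qquad\|\Xi\|_2^2\to\tfrac12\|\Xi_0\|_2^2.
\]
A large $N$ therefore gives the required correlation.
\end{proof}

We use rescaled copies of $(G,H)$. Let
\[
\Theta(t,x,v)=\Bigl(\frac{t-t_0}{r^2},\frac{x-x_0-(t-t_0)v_0}{\lambda r^3},\frac{v-v_0}{\lambda r}\Bigr).
\]
For $c_1,c_2>0$ and $\lambda^2=c_2/c_1$, the pair $(c_1G\circ\Theta,c_2H\circ\Theta)$ again solves $\T f=\Delta_vw$. It is supported in the \emph{cell} $\Theta^{-1}(Q)$, which is a box in the coordinates $(t,x-(t-t_0)v,v)$. For fixed $\lambda$ and $r$, such cells tile $\R^{1+2d}$ up to a null set. Their diameters tend to zero with $r$, locally uniformly.

\subsection{The iteration}
Let $\sigma=\min\{m,1/m\}<7/16$, and apply Lemma~\ref{l:pat} with $\rho^2>\sigma$. Write
\[
(A,B;D_1,D_2)=\begin{cases}(f,w;G,H),&m<1,\\(w,f;H,G),&m>1.\end{cases}
\]
In both cases the relation $w=f^m$ reads $B=A^\sigma$. Put $\mathcal U=\{0<B<A^\sigma\}$ and $\mathsf r=B/A^\sigma$.

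\begin{proposition}\label{p:ci}
Let $\Omega\subset\R^{1+2d}$ be an open cube, and let $(\bar f,\bar w)$ be continuous on $\overline\Omega$, with $(\bar A,\bar B)\in\mathcal U$ there. Then there is $f\ge0$ with $f,f^m\in L^1(\Omega)$ such that $\1_\Omega(f-\bar f)$ and $\1_\Omega(f^m-\bar w)$ have zero integral in $z$ for a.e.\ $t$, and
\[
\T\bigl[\1_\Omega(f-\bar f)\bigr]=\Delta_v\bigl[\1_\Omega(f^m-\bar w)\bigr]\quad\text{in }\mathcal D'(\R^{1+2d}).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. A decreasing functional.} Fix $\sigma'\in(\sigma,\rho^2)$, and take $\kappa>0$ so small that $\rho^2(1+\sigma'\kappa)>\sigma'(1+\kappa)$. Set
\[
\alpha=1+\sigma'\kappa,\qquad p=\alpha-\sigma\kappa>1,\qquad L(A,B)=A^\alpha B^{-\kappa}.
\]
On $\mathcal U$ we have $L=A^p\,\mathsf r^{-\kappa}\ge A^p$. By the choice of $\kappa$, the quadratic polynomial
\[
\nu\longmapsto\int_Q\alpha(\alpha-1)D_1^2-2\alpha\kappa\nu D_1D_2+\kappa(\kappa+1)\nu^2D_2^2
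\]
is negative at some $\nu>0$. Fix such a $\nu$. Since $D_1$ and $D_2$ have mean zero, Taylor's formula gives $c,\eps_0>0$ such that
\begin{equation}\label{drop}
\frac1{|Q|}\int_Q(1+\eps D_1)^\alpha(1+\eps\nu D_2)^{-\kappa}\le1-c\eps^2,\qquad0\le\eps\le\eps_0.
\end{equation}
Decrease $\eps_0$ so that, for these $\eps$, both factors $1+\eps D_1$ and $1+\eps\nu D_2$ are at least $1/2$, and
\[
(1+\eps\nu D_2)(1+\eps D_1)^{-\sigma}\le1+\eps/(2\eps_0).
\]
If $(A,B)\in\mathcal U$ and $\eps=\eps_0(1-\mathsf r)$, then $(A(1+\eps D_1),B(1+\eps\nu D_2))$ also lies in $\mathcal U$, because $\mathsf r(1+(1-\mathsf r)/2)<1$.

\textbf{Step 2. One perturbation.} Start from $(A_0,B_0)=(\bar A,\bar B)$, and suppose that $(A_n,B_n):\overline\Omega\to\mathcal U$ is continuous. Divide $\Omega$ into small congruent cubes. In one of them, let $A_*,B_*,\mathsf r_*$ be the values at the centre, and put $\eps=\eps_0(1-\mathsf r_*)$. The amplitudes $\eps A_*$ and $\eps\nu B_*$ determine $\lambda$. In every cell of the corresponding tiling that lies inside the small cube, add
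\[
\bigl(\eps A_*\,D_1\circ\Theta,\ \eps\nu B_*\,D_2\circ\Theta\bigr)
\]
to $(A_n,B_n)$. Doing this in each small cube defines the continuous pair $(A_{n+1},B_{n+1})$.

The frozen values $(A_*(1+\eps D_1),B_*(1+\eps\nu D_2))$ lie in a compact subset of $\mathcal U$ that does not depend on the subdivision. So for a fine subdivision the new pair takes values in $\mathcal U$, and freezing the values changes the integrals below arbitrarily little. As $r\to0$, the cells exhaust each small cube, and the perturbation tends weakly to zero. By \eqref{drop}, taking first a fine subdivision and then a small $r$, we can arrange that
\begin{gather}
\int_\Omega L_{n+1}\le\int_\Omega L_n-c\eps_0^2\int_\Omega(1-\mathsf r_n)^2L_n+2^{-n},\label{it1}\\
\Bigl|\int_\Omega(A_{n+1}-A_n)A_l^{p-1}\Bigr|\le2^{-n},\qquad l\le n,\label{it2}
\end{gather}
where $L_n=L(A_n,B_n)$.

\textbf{Step 3. Passage to the limit.} By \eqref{it1}, the sequence $(A_n)$ is bounded in $L^p(\Omega)$, and $\int_\Omega(1-\mathsf r_n)^2A_n^p\to0$. Let $A$ be a weak limit along a subsequence. By \eqref{it2},
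\[
\|A_l\|_{L^p}^p\le\|A\|_{L^p}\|A_l\|_{L^p}^{p-1}+2^{1-l}.
\]
Hence $\limsup_l\|A_l\|_{L^p}\le\|A\|_{L^p}$, and the subsequence converges strongly by uniform convexity. Since $2\sigma<p$, for every $\delta>0$ we have
\[
0\le A_n^\sigma-B_n=(1-\mathsf r_n)A_n^\sigma\le\delta+C_\delta(1-\mathsf r_n)^2A_n^p.
\]
So $B_n\to A^\sigma$ in $L^1(\Omega)$ along the subsequence. Each perturbation solves the linear equation on $\R^{1+2d}$ and has zero integral in $z$ at each time. Both properties pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:non}]
Choose $0<a<\|f_0\|_\infty^{m-1}$ if $m<1$, and $a>\|f_0\|_\infty^{m-1}$ if $m>1$. Let $\bar f$ solve the linear equation $\T\bar f=a\Delta_v\bar f$ with datum $f_0$, and put $\bar w=a\bar f$. For $t>0$, the function $\bar f$ is smooth and $0<\bar f\le\|f_0\|_\infty$. Thus $(\bar A,\bar B)\in\mathcal U$.

Up to a null set, partition $(0,\infty)\times\R^{2d}$ into countably many open cubes whose closures lie in $\{t>0\}$. Apply Proposition~\ref{p:ci} in each. The resulting function $f\ge0$ satisfies
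\[
\int f(t)\dif z=\|f_0\|_1,\qquad\int f(t)^m\dif z=a\|f_0\|_1\qquad\text{for a.e. }t.
\]
The series of corrections therefore converges in $L^1(Q_T)$ for every $T$, and $f$ is a weak solution with datum $f_0$. Different values of $a$ give different solutions. If $m>16/7$, then $f\in L^\infty(\R_+;L^2)$, and the weak formulation provides a representative in $C_w(\R_+;L^2)$.
\end{proof}

\appendix
\section{Renormalized kinetic solutions}

\begin{proposition}\label{p:class}
Let $\Phi(r)=\int_0^ra$, where $0<a\in C^1((0,\infty))\cap L^1_\loc(\R_+)$. Every renormalized kinetic solution in the sense of \cite[Definition 1.4]{HWZ} that belongs to $L^\infty_\loc(\R_+;L^1)$ is a renormalized solution.
\end{proposition}

\begin{proof}
Put $H_a(r)=\int_0^r\sqrt a$. The cited definition gives $f\in C_w(\R_+;L^2)$, $\nabla_vH_a(f)\in L^2(Q_T)$, and a measure $\pi\ge|\nabla_vH_a(f)|^2\delta_{\theta=f}$ that is finite on bounded time intervals. For $h\in C_c^1(\R_+)$ they satisfy
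\begin{equation}\label{kin}
\T\int_0^fh-\Delta_v\int_0^fah=-\int h'(\theta)\,\pi(\cdot,\mathrm d\theta),
\end{equation}
with initial value $\int_0^{f_0}h$.

For the initial trace, take $h$ nonincreasing with $h'=-1$ on $[0,k]$, and let $\beta(r)=\int_0^rh$. By \eqref{kin}, $\operatorname{ess\,liminf}_{t\downarrow0}\int\beta(f(t))\phi\ge\int\beta(f_0)\phi$ for $0\le\phi\in C_c^\infty$. Since
\[
\tfrac12(f\wedge k-f_0\wedge k)^2\le\beta(f_0)+h(f_0)(f-f_0)-\beta(f),
\]
weak continuity shows that $\operatorname{ess\,lim}_{t\downarrow0}f(t)\wedge k=f_0\wedge k$ in $L^2_\loc$.

Fix $T,\delta>0$. Since $\pi$ is finite, there are arbitrarily large $k$ such that $\pi([0,T]\times\R^{2d}\times[k,k+\eps])\le\delta\eps$ for all small $\eps$. Let $\mu$ be a vague limit point of $2\eps^{-1}\pi(\cdot\times[k,k+\eps])$ on $Q_T$, so that $\|\mu\|\le2\delta$.

Take $S\in\mathscr S$ constant near zero. Use \eqref{kin} with $h=(S\circ\Phi)\zeta_\eps$, where $\zeta_\eps$ is smooth, equals $1$ on $[0,k]$, vanishes beyond $k+\eps$, and satisfies $-2/\eps\le\zeta_\eps'\le0$. Then
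\[
-h'\le-(S'\circ\Phi)\,a\,\1_{[0,k]}+2\eps^{-1}\1_{[k,k+\eps]}.
\]
Letting $\eps\to0$ gives \eqref{ent} for $u=f\wedge k$ and this $S$. The gradient term makes sense because $(\Phi(u)-\xi)_+$ is a Lipschitz function of $H_a(f)$ for each $\xi>0$.

Letting $S'$ increase to a positive constant on $(0,\Phi(k)]$ shows that $\nabla_v\Phi(u)\in L^2_\loc$. This gradient vanishes a.e.\ on $\{u=0\}$, so monotone convergence extends \eqref{ent} to every $S\in\mathscr S$.
\end{proof}

\end{document}
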